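\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\let\emptyset\varnothing

\newcommand{\stMain}{If a virtually free group $\Lambda$ acts properly and cocompactly on a contractible $2$-complex, then every finite subgroup of $\Lambda$ has a fixed point.}
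\newcommand{\stRep}{Let a virtually free group $\Lambda$ act properly and cocompactly on an acyclic $2$-complex $X$. If some finite subgroup of $\Lambda$ has no fixed point, then $\pi_1(X)$ has a nontrivial unitary representation.}
\newcommand{\stGraph}{Let $G$ be a finite group and let $Y$ be a finite connected $2$-dimensional $G$-complex which is homotopy equivalent to a graph. Then there are a finite $G$-graph $Z$ and a $G$-map $Y\to Z$ which is a homotopy equivalence and induces isomorphisms $H_*(Y^H)\to H_*(Z^H)$ for all $H\leq G$. Moreover, $Y^G\neq\emptyset$ if and only if the action lifts to an action of $G$ on the universal cover of $Y$.}
\newcommand{\stWhitehead}{Whitehead's asphericity conjecture implies Conjecture~\ref{conj}. More precisely, if a finite group acts without fixed points on a contractible $2$-complex, then some contractible $2$-complex has a finite connected subcomplex which is not aspherical.}

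\title{Group actions on infinite contractible $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that when a virtually free group acts properly and cocompactly on a contractible $2$-complex, each of its finite subgroups has a fixed point. This extends the fixed point theorem of Sadofschi Costa and Piterman for finite complexes. We also prove that Whitehead's asphericity conjecture implies the Casacuberta--Dicks conjecture for arbitrary contractible $2$-complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite group acting on a tree fixes a point \cite{Serre}, whereas Floyd and Richardson \cite{FR} found an action of $A_5$ without fixed points on a finite contractible $3$-complex. The dimension in between is the subject of the following conjecture of Casacuberta and Dicks \cite{CD}.

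\begin{conjecture}\label{conj}
Every action of a finite group on a contractible $2$-complex, finite or not, has a fixed point.
\end{conjecture}

For solvable groups it suffices that the complex be acyclic \cite{CD,Segev}. This fails for $A_5$, and Oliver and Segev \cite{OS} determined all the groups for which it fails. Sadofschi Costa \cite{A5} proved Conjecture~\ref{conj} for actions of $A_5$ on finite complexes. Then, in two articles, the second with Piterman, he proved it for all finite groups acting on finite complexes \cite{I,II}. Much less is known about infinite complexes. Corson \cite{Corson} proved the conjecture for diagrammatically reducible complexes, and Hanlon and Mart\'inez-Pedroza \cite[Proposition 5.7]{HMP} showed that in this case the fixed point set is contractible.

Our main result extends the theorem of \cite{I,II} to a class of infinite complexes, with no hypothesis on their local structure.

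\begin{restate}{Theorem \ref{main}}\stMain\end{restate}

The fixed point theorem of \cite{I,II} is the case in which $\Lambda$ is finite, and that of \cite{A5} is the case $\Lambda=A_5$. Those articles also prove a sharper statement about acyclic complexes, and this extends as well.

\begin{restate}{Theorem \ref{rep}}\stRep\end{restate}

For finite complexes, Theorem~\ref{main} allows the homotopy type of a point to be replaced by that of any graph.

\begin{restate}{Corollary \ref{graphs}}\stGraph\end{restate}

Theorem~\ref{main} without the word ``cocompactly'' is equivalent to Conjecture~\ref{conj}. We do not prove that statement unconditionally. We show, however, that it follows from Whitehead's conjecture that connected subcomplexes of aspherical $2$-complexes are aspherical \cite{Whitehead}. The latter is open; see \cite{Ivanov} for its present state.

\begin{restate}{Theorem \ref{whitehead}}\stWhitehead\end{restate}

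The same argument proves Conjecture~\ref{conj} unconditionally for the complexes with nonpositive towers of Chemtov and Wise \cite{CW}, and shows that their fixed point sets are contractible (Theorem~\ref{nonpositive}). Two more classes of complexes are covered by Corollary~\ref{exhaustions}.

All of our main results use the theorem of \cite{I,II}, which is recalled in Section~\ref{secKnown} together with the results we need from \cite{OS}. In Section~\ref{secReduction} we reduce Theorem~\ref{rep} to groups $\Lambda=F\rtimes G$, with $F$ free and $G$ simple, in which all complements of $F$ are conjugate. In Section~\ref{secCollapse} we turn $X/F$ into a finite acyclic $G$-complex without fixed points; the conjugacy of the complements is what gives this complex the right Euler characteristic. Section~\ref{secTowers} is about towers, and the fixed point theorems are deduced in Section~\ref{secFinal}.

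\section{Actions on acyclic $2$-complexes}\label{secKnown}

For a group $\Lambda$, a \emph{$\Lambda$-complex} is a CW complex on which $\Lambda$ acts permuting the cells, in such a way that the stabilizer of each cell fixes it pointwise. All actions on complexes, including graphs and trees, are of this kind. The action is \emph{proper} if the stabilizers are finite and \emph{cocompact} if there are finitely many orbits of cells. The \emph{singular set} $X^s$ is the subcomplex of points with nontrivial stabilizer. Homology has integer coefficients, and acyclic spaces are nonempty. A \emph{unitary representation} is a homomorphism to $\U(n)$ for some finite $n$.

The complexes in the next two theorems need not be finite.

\begin{theorem}[{\cite[Theorem 4.1]{OS}}]\label{acyclicOrEmpty}
Let $G$ be a finite group and let $X$ be an acyclic $2$-dimensional $G$-complex. Then $X^G$ is empty or acyclic. If $G$ is solvable, $X^G$ is acyclic.
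\end{theorem}

\begin{theorem}[{\cite[Theorems A and B]{OS}}]\label{classification}
Let $G$ be a finite group and let $X$ be an acyclic $2$-dimensional $G$-complex with $X^G=\emptyset$. Then $G$ has a normal subgroup $N$ such that $X^N$ is acyclic, the stabilizers of the action of $G/N$ on $X^N$ are solvable, and $G/N$ is isomorphic to one of the simple groups
\begin{equation}\label{list}
\PSL_2(2^k)\ (k\geq2),\qquad \PSL_2(q)\ (q\geq5,\ q\equiv\pm3 \bmod 8),\qquad \Sz(2^k)\ (k\geq 3\text{ odd}).
\end{equation}
\end{theorem}

\begin{proposition}[{\cite[Examples 3.4, 3.5 and 3.7]{OS}}]\label{examples}
For each group $G$ in \eqref{list} there is a finite acyclic $2$-dimensional $G$-complex $A$ in which the stabilizers of the vertices and edges are nontrivial and solvable, and the $2$-cells form a single free orbit.
\end{proposition}

The finite case of Conjecture~\ref{conj} is known in the following form.

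\begin{theorem}[{\cite[Theorem A]{I}, \cite{II}}]\label{finite}
Let $G$ be a finite group and let $X$ be a finite acyclic $2$-dimensional $G$-complex with $X^G=\emptyset$. Then $\pi_1(X)$ has a nontrivial unitary representation. In particular, $X$ is not contractible.
\end{theorem}

\begin{definition}
A group $G$ is \emph{minimal} if it is isomorphic to a group in \eqref{list} and all its proper subgroups are solvable. For such a group we fix a complex $A$ as in Proposition~\ref{examples}, and we denote its $1$-skeleton by $K$.
\end{definition}

In \cite{A5}, $K$ is called the Oliver--Segev graph. We need the following properties.

\begin{lemma}\label{propertiesK}
Let $G$ be minimal.
\begin{enumerate}
\item[(a)] The graph $K$ is connected, $\chi(K)=1-|G|$ and $K^G=\emptyset$. If $H$ is a proper nontrivial subgroup of $G$, then $K^H$ is a tree.
\item[(b)] If all the stabilizers of a $G$-complex $S$ are proper and nontrivial, there is a cellular $G$-map $S\to K$. Any two $G$-maps $S\to K$ are $G$-homotopic.
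\item[(c)] If $X$ is an acyclic $2$-dimensional $G$-complex, there is a $G$-map $K\to X$.
\item[(d)] If $Y$ and $Z$ are finite $G$-complexes with $\chi(Y^H)=\chi(Z^H)$ for every proper subgroup $H$, then
\[\chi(Y,Y^s)-\chi(Z,Z^s)=|G|\bigl(\chi(Z^G)-\chi(Y^G)\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $H\neq1$ we have $K^H=A^H$, so (a) follows from Proposition~\ref{examples} and Theorem~\ref{acyclicOrEmpty}. The maps and homotopies in (b) and (c) are constructed by extending over one cell of each orbit. This is possible in (b) because $K^H$ is contractible for each stabilizer $H$ of $S$. It is possible in (c) because $K$ is a graph and $X^H$ is nonempty and connected for each stabilizer $H$ of $K$.

For (d), let $\mu(H)=\mu(1,H)$ be the M\"obius function of the subgroup lattice. Thus $\sum_{H\leq L}\mu(H)$ is $1$ if $L=1$ and $0$ otherwise. Counting cells we get
\[\chi(W,W^s)=\sum_{H\leq G}\mu(H)\chi(W^H)\]
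for each finite $G$-complex $W$. For $W=A$ this gives $|G|=\sum_{H\neq G}\mu(H)=-\mu(G)$. Now subtract the formula for $Z$ from the formula for $Y$.
\end{proof}

\section{A reduction}\label{secReduction}

In this section we show that Theorem~\ref{rep} only needs to be proved for the actions described in Definition~\ref{standard}. A group that acts properly and cocompactly on a connected complex is finitely generated, so the following theorem applies to the groups we consider.

\begin{theorem}[Karrass--Pietrowski--Solitar \cite{KPS}]\label{tree}
A finitely generated virtually free group $\Lambda$ is the fundamental group of a finite graph of finite groups. Equivalently, it acts properly and cocompactly on a tree $T$.
\end{theorem}

For each finite subgroup $L\leq\Lambda$, the set $T^L$ is a nonempty subtree. Hence $L$ is conjugate into a vertex group, and every proper $\Lambda$-complex admits a cellular $\Lambda$-map to $T$.

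The next lemma uses the standard construction of a permutation representation of a graph of finite groups, as in \cite[II.2.6]{Serre}. The actions of the vertex groups come from the cells of $A$.

\begin{lemma}\label{oneClass}
Let $\Lambda$ be a finitely generated virtually free group and let $G\leq\Lambda$ be a minimal group. Then $\Lambda$ has a free subgroup $F$ of finite index, normalized by $G$, such that every subgroup of $FG$ of order $|G|$ is conjugate to $G$ in $FG$.
\end{lemma}

\begin{proof}
Let $F_0$ be a free normal subgroup of finite index. Replacing $\Lambda$ by $F_0G$, we may assume that $\Lambda=F_0\rtimes G$. The projection $\phi\colon\Lambda\to G$ is injective on finite subgroups.

Let $\Omega_0$ be the $G$-set formed by the edges of $A$ and one additional fixed point. Let $\Omega_1$ be the $G$-set formed by the vertices and the $2$-cells of $A$. Then $|\Omega_0^G|=1$ and $\Omega_1^G=\emptyset$. For every proper subgroup $H$ of $G$ we have $\chi(A^H)=1$, that is, $|\Omega_0^H|=|\Omega_1^H|$. A finite $H$-set is determined up to isomorphism by the numbers of fixed points of the subgroups of $H$. Therefore $\Omega_0$ and $\Omega_1$ are isomorphic as $H$-sets for every proper subgroup $H$.

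For a finite subgroup $L\leq\Lambda$ we define an $L$-set $\Omega(L)$. It is $\Omega_0$ if $L$ is conjugate to $G$ and $\Omega_1$ otherwise, and $L$ acts through $\phi$. These sets have the following property.
\begin{itemize}
\item[($*$)] If $L,L'$ are finite and $\lambda L\lambda^{-1}\leq L'$, then $\Omega(L')$, with $L$ acting through $l\mapsto\lambda l\lambda^{-1}$, is isomorphic to $\Omega(L)$.
\end{itemize}
Indeed, multiplication by $\phi(\lambda)$ is an isomorphism from $\Omega_i$ with the action through $\phi$ to $\Omega_i$ with the conjugated action. If $\phi(L)\neq G$, the index $i$ does not affect the isomorphism class. If $\phi(L)=G$, then $\lambda L\lambda^{-1}=L'$, so the same index is used for $L$ and $L'$.

Write $\Lambda$ as the fundamental group of a finite graph of finite groups with respect to a maximal tree, and let $\Omega$ be a set with $|\Omega_0|$ elements. We make each vertex group $L$ act on $\Omega$ by choosing a bijection $\Omega\to\Omega(L)$. By ($*$), proceeding along the maximal tree, we can choose these bijections so that the two actions of the group of each edge of the tree coincide. For each remaining edge the two actions of the edge group are isomorphic, again by ($*$), and we let the stable letter act by a permutation which conjugates one to the other. This defines an action of $\Lambda$ on $\Omega$. Since every finite subgroup $L$ is conjugate into a vertex group, ($*$) shows that $\Omega\cong\Omega(L)$ as $L$-sets.

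In particular, $G$ fixes exactly one point $\omega\in\Omega$. Let $F$ be the stabilizer of $\omega$ in $F_0$. It is free, of finite index and normalized by $G$, and $\Lambda_\omega=FG$. Suppose that $L\leq FG$ has order $|G|$. Then $\phi(L)=G$ and $L$ fixes $\omega$. Since $\Omega_1^G=\emptyset$, we must have $L=\lambda G\lambda^{-1}$ for some $\lambda\in\Lambda$. The point $\lambda^{-1}\omega$ is fixed by $G$, so it equals $\omega$. Hence $\lambda\in FG$.
\end{proof}

\begin{definition}\label{standard}
A proper cocompact action of a group $\Lambda$ on an acyclic $2$-complex $X$ is \emph{standard} if $\Lambda=F\rtimes G$, where $F$ is free, $G$ is minimal, $X^G=\emptyset$, and every subgroup of $\Lambda$ of order $|G|$ is conjugate to $G$.
\end{definition}

\begin{proposition}\label{reduction}
If Theorem~\ref{rep} holds for standard actions, then it holds in general.
\end{proposition}

\begin{proof}
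Let $\Lambda$ and $X$ be as in Theorem~\ref{rep}, and let $G_0\leq\Lambda$ be a finite subgroup of least order with $X^{G_0}=\emptyset$. Take $N\triangleleft G_0$ as in Theorem~\ref{classification} and put $G=G_0/N$. By the choice of $G_0$, every proper subgroup of $G$ fixes a point of $X^N$, and is therefore solvable. Thus $G$ is minimal.

The group $\Lambda'=N_\Lambda(N)/N$ is virtually free, contains $G$, and acts properly on the acyclic complex $X^N$. This action is also cocompact. To see this, fix a cell $\sigma$ of $X$. If $\lambda\sigma$ lies in $X^N$, then $\lambda^{-1}N\lambda$ is one of the finitely many subgroups of $\Lambda_\sigma$. If $\lambda$ and $\lambda'$ give the same subgroup, then $\lambda'\lambda^{-1}\in N_\Lambda(N)$. So the cells of $X^N$ in the orbit of $\sigma$ fall into finitely many $\Lambda'$-orbits.

Apply Lemma~\ref{oneClass} to $G\leq\Lambda'$. The resulting subgroup $FG=F\rtimes G$ has finite index, and its action on $X^N$ is standard. By hypothesis, $\pi_1(X^N)$ has a nontrivial unitary representation. By Proposition~\ref{extension}, so does $\pi_1(X)$.
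\end{proof}

\section{Collapsing the singular set}\label{secCollapse}

In this section we prove Theorem~\ref{rep}. We begin with a comparison of fixed point sets in quotients.

\begin{lemma}\label{quotients}
Let $\phi\colon\Lambda\to G$ be an epimorphism onto a finite group, with torsion-free kernel $F$. Let $f\colon X\to T$ be a cellular $\Lambda$-map between proper $\Lambda$-complexes and let $H\leq G$. Suppose that $X^L$ and $T^L$ are acyclic for every finite subgroup $L\leq\Lambda$ with $\phi(L)=H$. Then $(X/F)^H\to(T/F)^H$ induces an isomorphism on homology.
\end{lemma}

\begin{proof}
For $x\in X$, the map $\phi$ takes $\Lambda_x$ isomorphically onto the stabilizer of $Fx\in X/F$. Hence the preimage of $(X/F)^H$ in $X$ is the disjoint union of the complexes $X^L$, with $L$ as in the statement. The same holds for $T$. The restriction $\coprod X^L\to\coprod T^L$ of $f$ is a homology isomorphism between free $F$-complexes. It therefore induces a homotopy equivalence of cellular chain complexes over $\Z F$, and hence a homology isomorphism between the quotients.
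\end{proof}

We now fix a standard action of $\Lambda=F\rtimes G$ on $X$. Let $\phi\colon\Lambda\to G$ be the projection. A finite subgroup of $\Lambda$ is either conjugate to $G$, in which case it fixes no point of $X$, or isomorphic to a proper subgroup of $G$, in which case it is solvable and its fixed point set is acyclic.

Choose a tree $T$ as in Theorem~\ref{tree} and a cellular $\Lambda$-map $f\colon X\to T$. Consider the finite connected $G$-complexes
\[Y=X/F,\qquad Z=T/F.\]
Their singular sets are $Y^s=X^s/F$ and $Z^s=T^s/F$, and both are nonempty. Since $Y^G=\emptyset$, Lemma~\ref{propertiesK}(b) gives a cellular $G$-map $r\colon Y^s\to K$. We form the adjunction space
\[Y'=Y\cup_r K.\]
It is a finite connected $2$-dimensional $G$-complex without fixed points, whose cells are those of $K$ and the cells of $Y$ with trivial stabilizer. The idea of collapsing a singular set onto $K$ is taken from \cite[Section 3]{A5}, where the complex is acyclic and the collapse preserves homology. Here $Y^s$ may be disconnected and $r$ need not be a homology isomorphism. We will control $Y'$ by means of $T$.

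Let $m$ be the first Betti number of the finite connected graph obtained from $T/\Lambda$ by identifying all of $T^s/\Lambda$ to one vertex. Since $G$ acts freely on $Z-Z^s$, we have
\begin{equation}\label{eqm}
\chi(Z,Z^s)=-m|G|.
\end{equation}

\begin{lemma}\label{euler}
We have $\chi(Y')\leq 1-m|G|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{quotients}, $\chi(Y^H)=\chi(Z^H)$ for every proper subgroup $H$ of $G$. Parts (a) and (d) of Lemma~\ref{propertiesK} and \eqref{eqm} give
\[\chi(Y')=\chi(K)+\chi(Y,Y^s)=1-m|G|+|G|\bigl(\chi(Z^G)-1\bigr).\]
The graph $Z^G$ is the image of the union of the trees $T^L$ with $|L|=|G|$. Each such $L$ is conjugate to $G$ by an element of $FG$, and hence by an element of $F$. So $Z^G$ is the image of the single tree $T^G$. It is therefore connected, and $\chi(Z^G)\leq1$.
\end{proof}

Let $M$ be the normal closure in $\pi_1(Y')$ of the image of $\pi_1(X)$ under $X\to Y\to Y'$. Let $\wh Y\to Y'$ be the corresponding connected regular covering, with deck group $\Pi_0=\pi_1(Y')/M$. The map $X\to Y'$ is equivariant with respect to $\phi$, so $M$ is $G$-invariant and every element of $G$ lifts to $\wh Y$. These lifts form a group $\Pi$, which is an extension
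\[1\to\Pi_0\to\Pi\to G\to1.\]
Choose a lift $q\colon X\to\wh Y$ of $X\to Y'$. For $\lambda\in\Lambda$, let $\psi(\lambda)$ be the unique lift of $\phi(\lambda)$ such that $\psi(\lambda)\circ q=q\circ\lambda$. Then $\psi\colon\Lambda\to\Pi$ is a homomorphism, and $\psi(G)$ maps isomorphically onto $G$.

Let $\wh K$ be the preimage of $K$ in $\wh Y$, and let $\CC$ be the set of its connected components. Since $K$ is connected, $\Pi$ acts transitively on $\CC$.

\begin{lemma}\label{components}
We can assign a component $c(L)\in\CC$ to each nontrivial finite subgroup $L\leq\Lambda$ so that:
\begin{enumerate}
\item[(a)] $q(X^L)\subseteq c(L)$;
\item[(b)] $c(L)=c(L')$ whenever $L\leq L'$;
\item[(c)] $c(\lambda L\lambda^{-1})=\psi(\lambda)c(L)$ for all $\lambda\in\Lambda$;
\item[(d)] the stabilizer of $c(G)$ in $\Pi$ is $\psi(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is not conjugate to $G$, then $X^L$ is nonempty and connected, and $q(X^L)\subseteq\wh K$. Thus (a) determines $c(L)$, and (b) and (c) hold for these subgroups.

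By Lemma~\ref{propertiesK}(c) there is a $G$-map $j\colon K\to X$. Its image lies in $X^s$, so $qj(K)$ lies in a component $c_0$ of $\wh K$. If $L$ is a proper nontrivial subgroup of $G$, then $\emptyset\neq j(K^L)\subseteq X^L$, and so $c(L)=c_0$. By (c), for each conjugate $L'$ of $G$, the function $c$ is constant on the proper nontrivial subgroups of $L'$. We define $c(L')$ to be this constant value. Now (a), (b) and (c) hold in all cases, and $c(G)=c_0$.

The composition of $qj\colon K\to c_0$ with the covering $c_0\to K$ is a $G$-map $K\to K$. It is homotopic to the identity by Lemma~\ref{propertiesK}(b). Hence the covering $c_0\to K$ is surjective on $\pi_1$, and so it is a homeomorphism. Therefore the stabilizer of $c_0$ meets $\Pi_0$ trivially. It contains $\psi(G)$ by (c), and (d) follows.
\end{proof}

\begin{lemma}\label{generation}
The subgroup $\Pi_0$ is the normal closure in $\Pi$ of $m$ elements.
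\end{lemma}

\begin{proof}
We construct a connected graph on which $\Pi$ acts. For a $\Lambda$-complex $W$, let $\Pi\times_\Lambda W$ be the quotient of $\Pi\times W$ by the relations $(p\psi(\lambda),w)\sim(p,\lambda w)$.

The pullback of $\wh Y\to Y'$ along $Y\to Y'$ is $\Pi\times_\Lambda X$, with the map to $\wh Y$ given by $[p,x]\mapsto p\,q(x)$. Indeed, $\Pi\times_\Lambda X=\Pi_0\times_F X$ is a principal $\Pi_0$-covering of $Y$, and this map is $\Pi_0$-equivariant and covers $Y\to Y'$. Consequently $\wh Y$ is obtained by attaching $\Pi\times_\Lambda X$ to $\wh K$ along $\Pi\times_\Lambda X^s$.

In the same way, let $\wh Z$ be the $\Pi$-graph obtained by attaching $\Pi\times_\Lambda T$ to the discrete set $\CC$ along the map
\[\Pi\times_\Lambda T^s\to\CC,\qquad [p,t]\mapsto p\,c(\Lambda_t).\]
This map is well defined by Lemma~\ref{components}(c). It is continuous by Lemma~\ref{components}(b), because the stabilizer of an edge is contained in the stabilizers of its endpoints.

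Define a map $\wh Y\to\wh Z$ by sending $[p,x]$ to $[p,f(x)]$ and each point of $\wh K$ to its component. The two rules agree on $\Pi\times_\Lambda X^s$: for $x\in X^s$ we have $\Lambda_x\leq\Lambda_{f(x)}$, and so
\[q(x)\in c(\Lambda_x)=c(\Lambda_{f(x)}).\]
The image of this map is connected and contains $\CC$. For each $p\in\Pi$, the image of $\{p\}\times T$ in $\wh Z$ is connected and meets $\CC$. Hence $\wh Z$ is connected.

The group $\Pi$ acts transitively on $\CC$ and freely on the other cells of $\wh Z$. The quotient $\wh Z/\Pi$ is the graph used to define $m$, so it has $m$ edges outside a maximal tree. Lift such a tree to a subtree of $\wh Z$ containing the vertex $c(G)$. A group acting on a connected graph is generated by the stabilizers of the vertices of such a lift, together with one element for each remaining orbit of edges \cite[I.5.4]{Serre}. By Lemma~\ref{components}(d), $\Pi$ is generated by $\psi(G)$ and $m$ elements $p_1,\ldots,p_m$.

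Multiplying the $p_i$ by elements of $\psi(G)$, we may assume that they lie in $\Pi_0$. Their normal closure is then contained in $\Pi_0$ and has index at most $|G|$ in $\Pi$, so it equals $\Pi_0$.
\end{proof}

\begin{theorem}\label{rep}
\stRep
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction} we may assume that the action is standard. Represent the $m$ elements given by Lemma~\ref{generation} by loops in the $1$-skeleton of $Y'$, and attach a free $G$-orbit of $2$-cells along each loop. We obtain a finite connected $2$-dimensional $G$-complex $Y''$ without fixed points.

Translating a loop by $g\in G$ changes its conjugacy class in $\Pi_0$ by conjugation with a lift of $g$ to $\Pi$. Therefore the attaching loops of the new cells normally generate $\Pi_0=\pi_1(Y')/M$. In other words, $\pi_1(Y'')$ is normally generated by the image of $\pi_1(X)$.

Since $\pi_1(X)$ is perfect, it follows that $H_1(Y'')=0$. The group $H_2(Y'')$ is then free abelian of rank
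\[\chi(Y'')-1=\chi(Y')+m|G|-1,\]
which is at most $0$ by Lemma~\ref{euler}. So $Y''$ is acyclic. By Theorem~\ref{finite}, $\pi_1(Y'')$ has a nontrivial unitary representation. This representation is nontrivial on the image of $\pi_1(X)$, because that image normally generates.
\end{proof}

\section{Equivariant towers}\label{secTowers}

A map between complexes is \emph{combinatorial} if it takes each open cell homeomorphically onto an open cell. A $2$-complex is \emph{combinatorial} if its $2$-cells are attached along closed edge paths of positive length. A \emph{tower} is a finite composition of covering maps and inclusions of subcomplexes, all between connected complexes. Following \cite{CW}, a combinatorial $2$-complex $X$ has \emph{nonpositive towers} if for every tower $Y\to X$ with $Y$ finite, either $\chi(Y)\leq0$ or $Y$ is contractible.

Towers were introduced by Papakyriakopoulos \cite{Papa} and applied to $2$-complexes by Howie \cite{Howie}. The equivariant construction below is due to Hanlon and Mart\'inez-Pedroza \cite{HMP}, who used it to study fixed points in diagrammatically reducible complexes. We include a proof of the form that we need.

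\begin{proposition}\label{tower}
Let $G$ be a finite group, let $X$ be a simply connected combinatorial $2$-dimensional $G$-complex, and let $\Theta\subseteq X$ be a finite connected invariant subgraph. Then there are finite connected $G$-complexes $Y_0,\ldots,Y_n$ such that:
\begin{enumerate}
\item[(a)] $Y_0$ is an invariant subcomplex of $X$;
\item[(b)] for $i<n$, $Y_{i+1}$ is a subcomplex of the universal cover $\wt Y_i$, and the projection $Y_{i+1}\to Y_i$ is equivariant;
\item[(c)] $Y_n$ is simply connected;
\item[(d)] the inclusion $\Theta\to X$ lifts to a $G$-map $\Theta\to Y_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose finitely many closed edge paths $\gamma_k$ which generate $\pi_1(\Theta)$. By van Kampen's lemma, for each $k$ there are a finite contractible planar complex $\Delta_k$ and a combinatorial map $\Delta_k\to X$ which takes the boundary cycle to $\gamma_k$. Let $\partial\Delta_k$ be the connected subgraph traversed by the boundary cycle. Attach each $G\times\Delta_k$ to $\Theta$ along the equivariant map $G\times\partial\Delta_k\to\Theta$. The result is a finite simply connected $G$-complex $D\supseteq\Theta$, with a combinatorial $G$-map $D\to X$ extending the inclusion of $\Theta$. Let $Y_0$ be its image, and let $f_0\colon D\to Y_0$ be the induced map.

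Suppose we have a surjective combinatorial $G$-map $f_i\colon D\to Y_i$. Choose a lift $\wt f_i\colon D\to\wt Y_i$. Each $g\in G$ has a unique lift $\wt g$ to $\wt Y_i$ with $\wt g\circ\wt f_i=\wt f_i\circ g$. By uniqueness, these lifts make $\wt Y_i$ a $G$-complex. Let $Y_{i+1}=\wt f_i(D)$, and let $f_{i+1}\colon D\to Y_{i+1}$ be the induced map.

The maps $Y_{i+1}\to Y_i$ are combinatorial and surjective, and no $Y_i$ has more cells than $D$. Hence $Y_{n+1}\to Y_n$ is a homeomorphism for some $n$. Then the identity of $Y_n$ factors through $\wt Y_n$, so $Y_n$ is simply connected. The restriction of $f_n$ to $\Theta$ gives (d).
\end{proof}

\section{Fixed points in contractible $2$-complexes}\label{secFinal}

The following is an immediate consequence of Theorem~\ref{rep}.

\begin{theorem}\label{main}
\stMain
\end{theorem}

\begin{corollary}\label{graphs}
\stGraph
\end{corollary}

\begin{proof}
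Let $X$ be the universal cover of $Y$. Let $\Lambda$ be the group of pairs $(g,\wt g)$, where $g\in G$ and $\wt g$ is a lift of $g$ to $X$. It is an extension of $G$ by the free group $F=\pi_1(Y)$, and it acts properly and cocompactly on the contractible complex $X$. By Theorems~\ref{main} and~\ref{acyclicOrEmpty}, $X^L$ is acyclic for every finite subgroup $L\leq\Lambda$.

Take a tree $T$ as in Theorem~\ref{tree} and a cellular $\Lambda$-map $X\to T$, and put $Z=T/F$. The induced $G$-map $Y\to Z$ is a map between aspherical complexes which is an isomorphism on $\pi_1$, so it is a homotopy equivalence. The statement about fixed point sets follows from Lemma~\ref{quotients}.

If $G$ fixes a point of $Y$, the stabilizer in $\Lambda$ of any preimage maps isomorphically onto $G$, so the action lifts. Conversely, a lift of the action is a finite subgroup of $\Lambda$ mapping onto $G$. It fixes a point of $X$, and the image of this point lies in $Y^G$.
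\end{proof}

\begin{corollary}\label{exhaustions}
Let $G$ be a finite group and let $X$ be a contractible $2$-dimensional $G$-complex. Then $X^G\neq\emptyset$ in each of the following cases.
\begin{enumerate}
\item[(a)] Every finite subcomplex of $X$ lies in a finite connected invariant subcomplex with free fundamental group.
\item[(b)] Every finite subcomplex of $X$ lies in a finite acyclic subcomplex, not necessarily invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a finite connected invariant subcomplex $Y_0\subseteq X$. Note that $H_2$ vanishes on all subcomplexes of $X$.

In case (a) there is a finite connected invariant subcomplex $Y\supseteq Y_0$ such that $\pi_1(Y)$ is free and $\pi_1(Y_0)\to\pi_1(Y)$ is trivial. A finite connected $2$-complex with free fundamental group is homotopy equivalent to a wedge of circles and $2$-spheres \cite[Proposition 3.3]{Wall}. Since $H_2(Y)=0$, the complex $Y$ is homotopy equivalent to a graph. Choose a lift of $Y_0$ to the universal cover of $Y$. Each $g\in G$ has a unique lift which preserves this copy of $Y_0$, so the action lifts. Now apply Corollary~\ref{graphs}.

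In case (b), let $B\supseteq Y_0$ be a finite acyclic subcomplex. For subcomplexes $U,V\subseteq X$, the Mayer--Vietoris map $H_1(U\cap V)\to H_1(U)\oplus H_1(V)$ is injective. Hence the component $B'$ of $\bigcap_{g\in G}gB$ which contains $Y_0$ is acyclic. It is also finite and invariant. By Proposition~\ref{extension}, $\pi_1(B')$ has no nontrivial unitary representation. By Theorem~\ref{finite}, $G$ fixes a point of $B'$.
\end{proof}

We now combine Theorem~\ref{finite} with the towers of Section~\ref{secTowers}.

\begin{theorem}\label{whitehead}
\stWhitehead
\end{theorem}

\begin{proof}
Let $G$ be finite and let $X$ be a contractible $2$-dimensional $G$-complex with $X^G=\emptyset$. For one $2$-cell in each orbit, homotope the attaching map to a closed edge path, inside the subgraph fixed by the stabilizer of the cell. The path has positive length because $H_2(X)=0$. This does not change the $G$-homotopy type, so we may assume that $X$ is combinatorial.

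Apply Proposition~\ref{tower} to any finite connected invariant subgraph. The complex $Y_n$ maps equivariantly to $X$, so it has no fixed point. By Theorem~\ref{finite} it is not contractible. Being simply connected, it is not aspherical. Let $i$ be the least index such that $Y_i$ is not aspherical. If $i=0$, then $Y_i$ is a subcomplex of $X$. If $i>0$, then $Y_i$ is a subcomplex of the contractible $2$-complex $\wt Y_{i-1}$.
\end{proof}

\begin{theorem}\label{nonpositive}
Let $G$ be a finite group and let $X$ be a contractible combinatorial $2$-dimensional $G$-complex.
\begin{enumerate}
\item[(a)] If $\chi(Y)\leq1$ for every tower $Y\to X$ with $Y$ finite and simply connected, then $X^G\neq\emptyset$.
\item[(b)] If $X$ has nonpositive towers, then $X^G$ is nonempty and contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Under either hypothesis, the simply connected complex $Y_n$ in Proposition~\ref{tower} has $\chi(Y_n)\leq1$, so it is contractible. By Theorem~\ref{finite} it has a fixed point, and hence so does $X$. By Theorem~\ref{acyclicOrEmpty}, $X^G$ is acyclic.

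For (b) it remains to prove that every closed edge path $\gamma$ in $X^G$ is null-homotopic in $X^G$. Take $\Theta$ to be the image of $\gamma$. By Proposition~\ref{tower}(d), $\gamma$ lifts to a closed path in $Y_n^G$. This is a finite acyclic complex by Theorem~\ref{acyclicOrEmpty}, so $\chi(Y_n^G)=1$. Since $Y_n^G\to X$ is a tower, $Y_n^G$ is contractible. A null-homotopy of the lift of $\gamma$ in $Y_n^G$ projects to a null-homotopy of $\gamma$ in $X^G$.
\end{proof}

Chemtov and Wise \cite{CW} conjecture that every contractible $2$-complex has nonpositive towers. By Theorem~\ref{nonpositive}, a combinatorial counterexample to Conjecture~\ref{conj} would itself be a counterexample to their conjecture.

\begin{remark}
A recent preprint \cite{OpenAI} gives a proof of the Kervaire--Laudenbach--Howie conjecture, which says that a finite system of equations over any group has a solution in an overgroup if its vectors of exponent sums are linearly independent. None of the results above depends on this. If we use it, the presentation in the proof of Proposition~\ref{extension} shows that an inclusion of acyclic $2$-complexes is injective on $\pi_1$, since an element of the kernel would be killed by finitely many of the equations. The fixed point sets in Theorem~\ref{main} are then contractible. Consequently the complex in that theorem is $\Lambda$-homotopy equivalent to a tree, and the map $Y\to Z$ in Corollary~\ref{graphs} is a $G$-homotopy equivalence.
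\end{remark}

\appendix

\section{Extending representations}

We use the Gerstenhaber--Rothaus theorem in the same way as \cite[Appendix A]{A5}, adding a compactness argument to deal with infinite complexes.

\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{thmGR}
Let $w_1,\ldots,w_k\in\U(n)*F(x_1,\ldots,x_k)$. If the matrix of exponent sums of the $x_j$ in the $w_i$ is nonsingular, then the system $w_1=\cdots=w_k=1$ has a solution in $\U(n)$.
\end{theorem}

\begin{proposition}\label{extension}
Let $B$ be an acyclic subcomplex of an acyclic $2$-complex $X$, neither of them necessarily finite. Then every homomorphism $\rho\colon\pi_1(B)\to\U(n)$ factors through $\pi_1(B)\to\pi_1(X)$.
\end{proposition}

\begin{proof}
Extend a maximal tree of $B$ to a maximal tree of $X$ and collapse it. Let $S$ and $R$ be the sets of $1$-cells and $2$-cells which remain outside $B$. Then
\[\pi_1(X)=\bigl(\pi_1(B)*F(S)\bigr)/\langle\!\langle w_\sigma:\sigma\in R\rangle\!\rangle,\]
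where $w_\sigma$ is the attaching word of $\sigma$. The exponent sums of the elements of $S$ in these words form the matrix of the boundary map $C_2(X,B)\to C_1(X,B)$. This map is injective, because $H_2(X,B)=0$.

Apply $\rho$ to the coefficients of the $w_\sigma$, and let $V_\sigma\subseteq\U(n)^S$ be the closed set of solutions of $w_\sigma=1$. Any $k$ of these equations have linearly independent vectors of exponent sums, so we can choose $k$ unknowns which give a nonsingular matrix. Setting the other unknowns equal to $1$ and applying Theorem~\ref{thmGR}, we obtain a common solution of the $k$ equations. Since $\U(n)^S$ is compact, there is a point in $\bigcap_{\sigma\in R}V_\sigma$. It defines the required homomorphism $\pi_1(X)\to\U(n)$.
\end{proof}

\end{document}
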